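# Stepped Wedge Designs That Are Efficient Without Knowing the Correlation Structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** The best rollout for a stepped wedge trial depends on how outcomes are correlated over time. This is seldom known at the design stage, particularly for cost outcomes. We show that a single explicit rollout attains at least 3/4 of the precision of the rollout that is optimal for the true covariance. The guarantee holds for every number of periods J ≥ 3, every cluster size, and a nonparametric class of covariances that contains the exchangeable, nested exchangeable and exponential decay models and all their mixtures. For cost-effectiveness trials under the bivariate linear mixed model, it holds simultaneously for all seven intracluster correlations and all ceiling ratios. The constant is nearly the best possible for this class: no rollout can guarantee more than 0.77, except possibly at four values of J, where the bound is 0.80. We also show that the worst-case efficiency of the standard stepped wedge is exactly 2(J−2)/{3(J−1)}, and that stationarity alone permits no guarantee uniform in J. The proofs split the inverse covariance matrix into parts whose efficiencies can be bounded separately.

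## 1. Introduction

In a stepped wedge cluster randomized trial (SW-CRT), clusters adopt an intervention at randomized times and then keep it (Hussey and Hughes 2007). Investigators must decide what share of the clusters starts in each period. We call this choice the *rollout*. The best rollout ranges from a parallel-arm trial to a fully staggered one, depending on the within-cluster covariance, and it must be chosen before that covariance is observed.

Under exchangeable and nested exchangeable correlation, the problem is well understood. Lawrie et al. (2015), Girling and Hemming (2016) and Zhan et al. (2018) derived optimal rollouts. The closest predecessor of our work is the minimax result of Girling and Hemming (2016). In the limit of many periods, their hybrid of a stepped wedge (63.4% of clusters) and a parallel trial is at least 86.6% efficient throughout the nested exchangeable family. In that family, efficiency depends on the covariance through a single number.

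Correlation often decays with time, however, and decay can change the variance substantially (Kasza et al. 2019, Li 2020). Rollouts can be optimized numerically for a specified decay model (Moerbeek 2023, Watson et al. 2023), and recent work on incomplete designs also starts from a specified model (Hooper and Girling 2026). MaxiMin methods guard against error within a parametric range (Manju et al. 2014, Liu and Li 2024). Wang et al. (2026) developed such methods for longitudinal cost-effectiveness trials. For SW-CRTs, they hold the rollout fixed and search numerically over ranges for seven intracluster correlation coefficients (ICCs), while noting that most of these ICCs are hardly ever reported. To our knowledge, no rollout has been shown to keep a constant fraction of the optimal precision when the form of the decay is unknown.

This article provides such a rollout and proves that its guarantee of 3/4 is close to the largest attainable. We also find the exact worst case of the standard stepped wedge, give a closed-form variance under any stationary covariance, and extend the guarantee to a budget constraint.

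Section 2 gives the model and the covariance class. Section 3 states the design problem, and Section 4 contains the main results. Section 5 gives an illustration, and Section 6 discusses limitations. All proofs are in the appendices.

## 2. Model Formulations

Consider a complete trial with $I$ independent clusters, $J\ge3$ periods and $K$ individuals per cluster-period. Sequence $s\in\{0,\dots,J\}$ spends its first $s$ periods under control, so its treatment vector $z_s$ has entries $1\{j>s\}$. Sequences $0$ and $J$ are the two parallel arms. A rollout is a probability vector $p=(p_0,\dots,p_J)$. As usual in optimal design, we do not require $Ip_s$ to be an integer.

The cluster-period means of $d$ outcomes follow

$$\bar Y_{ij}=\mu_j+\theta Z_{ij}+\xi_{ij}\in\mathbb R^d,\tag{1}$$

where $Z_{ij}$ is the treatment indicator and the $\mu_j$ are unrestricted period effects. The errors $(\xi_{i1},\dots,\xi_{iJ})$ have mean zero and a positive definite covariance matrix $G$. The estimand is $c'\theta$ for some $c\ne0$. When the outcomes are effect and cost, $c=(\lambda,-1)'$ gives the incremental net monetary benefit (INMB) at ceiling ratio $\lambda$.

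Write $\bar z=\sum_sp_sz_s$. The generalized least squares estimator of $c'\theta$ has variance $\mathbb V_p=c'M(p)^{-1}c/I$, where

$$M(p)=\sum_sp_s\{(z_s-\bar z)\otimes \mathbf I_d\}'G^{-1}\{(z_s-\bar z)\otimes\mathbf I_d\}.$$

For a symmetric $J\times J$ matrix $A$, define

$$\mathcal I(p;A)=\sum_sp_s(z_s-\bar z)'A(z_s-\bar z),$$

so that $M(p)=\mathcal I(p;G^{-1})$ when $d=1$.

We define the covariance class first for $d=1$. Suppose $G$ is stationary, with $G_{jk}=r_{|j-k|}$. Let $\sum_{h=1}^{J-1}f_h\xi_{i,J-h}$ be the best linear predictor of $\xi_{iJ}$ from the earlier periods, and let $v$ be its error variance. The class $\mathcal P$ consists of the positive definite stationary $G$ with

$$f_h\ge0\ \text{ for all }h,\qquad \sum_hf_h\le1,\qquad f_h\ge f_{J-h}\ \text{ for }h\le J/2.\tag{2}$$

Call $G$ *completely monotone* if $r_h=\int_{[0,1]}\rho^h\,\pi(d\rho)$ for a finite nonnegative measure $\pi$, with $0^0=1$. The next theorem, proved in Appendix A.1, shows that (2) covers the usual models.

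**Theorem 1.** *Every positive definite, completely monotone covariance belongs to $\mathcal P$.*

Mass at $\rho=0$ represents individual and cluster-period noise, and mass at $\rho=1$ represents a random intercept. Mass in between represents exponential decay at one or several rates. Theorem 1 therefore covers the exchangeable, nested exchangeable, exponential decay and proportional decay models, with cross-sectional or cohort sampling and any $K$. It also covers power-law decay, $r_h\propto(1+h)^{-a}$. Beyond these, $\mathcal P$ contains seasonal models, such as every stationary autoregression of order at most $J/2$ with nonnegative coefficients.

For $d$ outcomes, write $G\in\mathcal P_d$ if there is an invertible matrix $C$ such that the $d$ components of $C\xi_{ij}$ are mutually uncorrelated series, each with covariance in $\mathcal P$. Two consequences matter for cost-effectiveness trials.

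- **Joint analysis.** Two positive semidefinite matrices can be diagonalized simultaneously by congruence. Hence $\mathcal P_d$ contains every positive definite $G=R_1\otimes\Sigma_1+R_2\otimes\Sigma_2$ with $R_1,R_2$ completely monotone and $\Sigma_1,\Sigma_2\succeq0$. The bivariate model of Wang et al. (2026) is the case $G=\mathbf I_J\otimes(\Sigma_s+\Sigma_e/K)+\mathbf 1\mathbf 1'\otimes\Sigma_b$.
- **Net benefit analysis.** Suppose the outcomes have lag-$h$ covariance $\int\rho^h\,\Pi(d\rho)$ for a positive semidefinite matrix measure $\Pi$. This allows different decay rates for cost and effect. The single series $c'\bar Y_{ij}$ is then completely monotone for every $c$, so our results apply to its univariate analysis.

Our main tool is a decomposition of $G^{-1}$. For $1\le L\le J$, define $T_L$ by $x'T_Lx=\sum_{j\in\mathbb Z}(x_{j+L}-x_j)^2$, with $x$ extended by zeros. In particular, $T_J=2\mathbf I_J$.

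**Theorem 2.** *Let $d=1$, let $G$ be stationary, and put $\delta=1-\sum_hf_h$. Then*

$$vG^{-1}=\delta^2\mathbf I_J+\delta\sum_{h=1}^{J-1}f_hT_h+Q,\tag{3}$$

*where $Q$ is quadratic in $f$ and $Q\mathbf 1=0$. If $G\in\mathcal P$, every term is positive semidefinite.*

Appendix A.2 derives (3) from the Toeplitz inversion formula of Trench (1964) and Gohberg and Semencul (1972), and gives $Q$ explicitly. The first two terms of (3) are invariant under shifts in time, and the last involves only within-cluster contrasts. Since $\mathcal I(p;A)$ is linear in $A$, a rollout that is efficient for each term is efficient for their sum.

## 3. Local and MaxiMin Optimal Designs

A local optimal rollout minimizes $\mathbb V_q$ over $q$ for known $G$ and $c$. The relative efficiency of $p$, and its worst case, are

$$\mathrm{RE}(p;G,c)=\frac{\min_q\mathbb V_q}{\mathbb V_p},\qquad \mathrm{RE}_{\min}(p)=\inf_{d\ge1,\ G\in\mathcal P_d,\ c\ne0}\mathrm{RE}(p;G,c).$$

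A MaxiMin rollout maximizes $\mathrm{RE}_{\min}$.

Our candidates are hybrid rollouts of the kind studied by Girling and Hemming (2016) and Zhan et al. (2018). For $0<b\le J/(J-1)$, define $p^b$ by

$$p^b_1=\dots=p^b_{J-1}=\frac bJ,\qquad p^b_0=p^b_J=\frac{1-b}2+\frac b{2J}.$$

The share of clusters treated in period $j$ is $F_j=\frac12+\frac bJ\left(j-\frac{J+1}2\right)$. The choice $b=J/(J-1)$ is the standard stepped wedge, which allocates equally to sequences $1,\dots,J-1$.

Under independence, $\mathcal I(p;\mathbf I_J)=\sum_jF_j(1-F_j)$, and the parallel trial is optimal with value $J/4$. The efficiency of $p^b$ is then

$$\varepsilon_J(b)=1-\frac{b^2}3\left(1-\frac1{J^2}\right).$$

## 4. MaxiMin Stepped Wedge Designs Under Unknown Correlation

### 4.1. Hybrid Designs

Our main result is proved in Appendix B.

**Theorem 3.** *Let $\sqrt3/2\le b\le J/(J-1)$. For every $d$, every $G\in\mathcal P_d$ and every rollout $q$,*

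$$M(p^b)\succeq\min\{3/4,\ \varepsilon_J(b)\}\,M(q).$$

*In particular:*

*(a) The rollout $p^\star=p^{\sqrt3/2}$ has $\mathrm{RE}_{\min}(p^\star)\ge3/4$ for every $J\ge3$.*

*(b) If $\varepsilon_J(b)\le3/4$, then $\mathrm{RE}_{\min}(p^b)=\varepsilon_J(b)$, so independence is least favorable.*

*(c) The standard stepped wedge has $\mathrm{RE}_{\min}=2(J-2)/\{3(J-1)\}$.*

The rollout $p^\star$ gives the share $0.866/J$ to each of the $J-1$ steps and splits the remainder equally between the parallel arms. At the same cluster-period size, it needs at most one third more clusters than a design built with full knowledge of the covariance. Because the bound holds for the whole information matrix, it applies at once to the clinical effect, the cost, and the INMB at every ceiling ratio.

### 4.2. Designs Without Parallel Arms

Many trials require every cluster to begin under control and finish under intervention, so that $p_0=p_J=0$. Within this smaller design space, the standard stepped wedge has its own guarantee, also proved in Appendix B.

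**Theorem 4.** *Let $J\ge4$. Relative to the best rollout with $q_0=q_J=0$, the standard stepped wedge has efficiency at least $2/3$ for every $G\in\mathcal P_d$ and every $c$. For $J\ge9$, its worst-case efficiency is exactly $2J/\{3(J-1)\}$.*

### 4.3. Limits on Any Design

The next result, proved in Appendix C, shows that Theorem 3(a) can be improved only slightly. It also shows that some restriction beyond stationarity is necessary.

**Theorem 5.** *Let $p$ be any rollout.*

*(a) $\mathrm{RE}_{\min}(p)\le0.80$ for all $J\ge3$, and $\mathrm{RE}_{\min}(p)\le0.77$ for $J\notin\{3,6,7,11\}$. For $J\le7$, these bounds already hold over first-order autoregressive covariances.*

*(b) For $d=1$, the infimum of the efficiency of $p$ over all stationary covariances is at most $23/\sqrt{J-2}$.*

Thus the MaxiMin efficiency over $\mathcal P_d$ lies between 0.75 and 0.77 for all $J\ge3$ outside $\{3,6,7,11\}$.

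### 4.4. Sample Size and Budget

The proofs also give a variance formula. For $t=1,\dots,J$, put

$$\tau_t=\sum_{h\ge t}f_h,\qquad o_t=\tau_t-\tau_{J+1-t},\qquad e_t=\tau_t+\tau_{J+1-t},\qquad w_t=\frac{J+1-2t}J,$$

and let $\bar e=J^{-1}\sum_te_t$. For $d=1$ and any stationary $G$, equations (3), (7) and (13) give

$$vM(p^b)=\frac{\delta^2J\varepsilon_J(b)}4+\delta\sum_hhf_h\left\{\frac{\varepsilon_J(b)}2+b\Big(1-\frac hJ\Big)\Big(1-\frac{b(J+h)}{3J}\Big)\right\}+\sum_{t\le J/2}w_to_t\Big(be_t-\frac{b^2\bar e}2\Big).$$

Next let the cluster size be chosen as well. A cluster with $K$ individuals per period costs $c_1+c_2JK$, and the budget is $B$. Its covariance is $G(K)=G_c+G_e/K$, with $G_c,G_e\succeq0$.

**Corollary 1.** *Spend the budget on the rollout $p^\star$ with cluster-period size $K_0$, where $G(K_0)\in\mathcal P_d$. Let $\phi=c_1/(c_1+c_2JK_0)$. This design has efficiency at least $\frac34\min(\phi,1-\phi)$ relative to every design within budget, including designs whose clusters have different sizes $K_i$.*

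Taking $K_0=c_1/(c_2J)$ guarantees $3/8$ with no ICC input at all. We do not claim that this constant is sharp. Robust cluster sizes for single-period trials were studied by van Breukelen and Candel (2015). The proof is in Appendix D.

## 5. Illustrative Application

Table 1 compares worst-case efficiencies. The Girling–Hemming column uses $b=0.634$. Its entries follow from Appendix C, where we show that the efficiency of $p^b$ tends to $b(J-b)(J-1)^2/\{J^2(J-2)\}$ under a first-order autoregression whose coefficient tends to one. The 86.6% guarantee of that design therefore does not extend to decaying correlation.

**Table 1.** The rollout $p^\star$ and worst-case efficiencies.

| $J$ | $p^\star$: each step | $p^\star$: each parallel arm | Standard wedge | Girling–Hemming | $p^\star$ | Any rollout |
|---|---|---|---|---|---|---|
| 4 | 0.217 | 0.175 | 0.444 | ≤ 0.61 | ≥ 0.75 | ≤ 0.77 |
| 6 | 0.144 | 0.139 | 0.533 | ≤ 0.60 | ≥ 0.75 | ≤ 0.78 |
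| 8 | 0.108 | 0.121 | 0.571 | ≤ 0.60 | ≥ 0.75 | ≤ 0.77 |
| 12 | 0.072 | 0.103 | 0.606 | ≤ 0.61 | ≥ 0.75 | ≤ 0.77 |

For the Australian reinvestment trial, Wang et al. (2026) consider a standard stepped wedge with eight periods and seven sequences. Its worst-case efficiency is $4/7\approx0.571$. Adding the two parallel arms and allocating equally to all nine sequences gives $b=8/9$. By Theorem 3(b), the worst-case efficiency then rises to exactly $20/27\approx0.741$.

## 6. Discussion

A rollout can be chosen without a correlation model, at a bounded cost in precision. When parallel arms are acceptable and little is known about the covariance, we recommend $p^\star$. When they are not acceptable, equal allocation to the steps keeps at least two thirds of the attainable precision. Variance estimates are still needed to calculate the number of clusters for a target power.

Two mathematical questions remain. First, we have bracketed the MaxiMin value without determining it. For $J\ge8$ our upper bound uses seasonal covariances, so the value over completely monotone covariances alone may be higher. Second, our guarantee for joint analysis does not cover every model with outcome-specific decay rates, although our guarantee for net benefit analysis covers all those of the form in Section 2.

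We have also assumed complete designs, sizes that are constant within each cluster, and a constant treatment effect. Our variances are those of generalized least squares with the correct covariance, so they omit the small-sample cost of estimating it.

## References

Dellacherie C, Martínez S, San Martín J (2014) *Inverse M-Matrices and Ultrametric Matrices*. Springer.

Girling AJ, Hemming K (2016) Statistical efficiency and optimal design for stepped cluster studies under linear mixed effects models. *Stat. Med.* 35:2149–2166.

Gohberg IC, Semencul AA (1972) On the inversion of finite Toeplitz matrices and their continuous analogs. *Mat. Issled.* 7:201–223.

Hooper R, Girling A (2026) Optimal designs for incomplete stepped wedge trials. arXiv:2606.04637.

Hussey MA, Hughes JP (2007) Design and analysis of stepped wedge cluster randomized trials. *Contemp. Clin. Trials* 28:182–191.

Kasza J, Hemming K, Hooper R, Matthews JNS, Forbes AB (2019) Impact of non-uniform correlation structure on sample size and power in multiple-period cluster randomised trials. *Stat. Methods Med. Res.* 28:703–716.

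Lawrie J, Carlin JB, Forbes AB (2015) Optimal stepped wedge designs. *Stat. Probab. Lett.* 99:210–214.

Li F (2020) Design and analysis considerations for cohort stepped wedge cluster randomized trials with a decay correlation structure. *Stat. Med.* 39:438–455.

Liu J, Li F (2024) Optimal designs using generalized estimating equations in cluster randomized crossover and stepped wedge trials. *Stat. Methods Med. Res.* 33:1299–1330.

Manju MA, Candel MJJM, Berger MPF (2014) Sample size calculation in cost-effectiveness cluster randomized trials: Optimal and maximin approaches. *Stat. Med.* 33:2538–2553.

Moerbeek M (2023) Optimal allocation of clusters in stepped wedge designs with a decaying correlation structure. *PLoS ONE* 18:e0289275.

Trench WF (1964) An algorithm for the inversion of finite Toeplitz matrices. *J. Soc. Indust. Appl. Math.* 12:515–522.

van Breukelen GJP, Candel MJJM (2015) Efficient design of cluster randomized and multicentre trials with unknown intraclass correlation. *Stat. Methods Med. Res.* 24:540–556.

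Wang H, Liu J, Cameron DB, Tong J, Spiegelman D, Meeker D, Li F (2026) Optimal sample size calculation in cost-effectiveness longitudinal cluster randomized trials. arXiv:2603.19051.

Watson SI, Girling A, Hemming K (2023) Optimal study designs for cluster randomised trials: An overview of methods and results. *Stat. Methods Med. Res.* 32:2135–2157.

Zhan Z, de Bock GH, van den Heuvel ER (2018) Optimal unidirectional switch designs. *Stat. Med.* 37:3573–3588.

## Appendix A. Structure of the Covariance Class

### A.1. Proof of Theorem 1

We represent the covariance as the Green function of a random walk, a standard device in potential theory (see Dellacherie et al. 2014).

The conditions (2) are closed, and $f$ is continuous in $G$. It therefore suffices to treat

$$r_h=\pi_01\{h=0\}+\sum_{m=1}^N\pi_m\rho_m^{|h|},$$

with all weights positive and distinct $\rho_m\in(0,1)$. In the variable $y=2\cos\omega$, the spectral density $\sum_hr_he^{ih\omega}$ is

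$$S(y)=\pi_0+\sum_m\frac{a_m}{y_m-y},\qquad a_m>0,\quad y_m=\rho_m+\rho_m^{-1}>2.$$

The function $S$ has positive derivative away from its poles. It has one zero between each pair of consecutive poles and one beyond the last. These are all its $N$ zeros, so

$$\frac{\pi_0}{S(y)}=1-\sum_m\frac{a'_m}{y'_m-y},\qquad a'_m>0,\quad y'_m>2.$$

Each term of the last sum has Fourier coefficients equal to a positive multiple of $\rho^{|h|}$, for some $\rho\in(0,1)$. Thus $\pi_0/S=1-\sum_hP(h)e^{ih\omega}$, where $P$ is positive, even and decreasing in $|h|$. Setting $\omega=0$ gives $\sum_hP(h)<1$. Hence $r=\pi_0\sum_{n\ge0}P^{*n}$ is a multiple of the Green function of the killed random walk with step law $P$.

Let $H(x,k)$ be the probability that this walk, started at $x$, first visits $W=\{1,\dots,J-1\}$ at $k$. The strong Markov property gives $r_j=\sum_{k\in W}H(0,k)r_{j-k}$ for $j\in W$. These are the normal equations for $f$, so $f_k=H(0,k)$. The first two conditions of (2) follow.

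For the third, fix $k<J/2$ and set $u(x)=H(x,k)-H(x,J-k)$. Then $u(J-x)=-u(x)$, and $u(x)\ge0$ for $1\le x<J/2$. For $x\le0$,

$$u(x)=\sum_{x'<J/2}\{P(x-x')-P(x-J+x')\}\,u(x').$$

The coefficients are nonnegative because $|x-x'|\le J-x-x'$, and their sum is at most $\sum_hP(h)<1$. If $m=\inf_{x<J/2}u(x)$ were negative, we would get $m\ge m\sum_hP(h)>m$. Hence $f_k-f_{J-k}=u(0)\ge0$. ∎

### A.2. Proof of Theorem 2

For a matrix $A$, write $A(z,w)=\sum_{j,k}A_{jk}z^{j-1}w^{k-1}$. Put $x(z)=1-\sum_hf_hz^h$ and $x^*(z)=z^Jx(1/z)$. Let $D$ be $v$ times the inverse covariance matrix of $J-1$ consecutive periods. Block inversion with respect to the first period, and then the last, gives

$$vG^{-1}(z,w)=x(z)x(w)+zwD(z,w)=D(z,w)+\frac{x^*(z)x^*(w)}{zw}.$$

Eliminating $D$ yields the classical formula

$$vG^{-1}(z,w)=\frac{x(z)x(w)-x^*(z)x^*(w)}{1-zw}.\tag{4}$$

With $\tau_t$ as in Section 4.4, let $y(z)=\sum_{t=1}^J\tau_tz^{t-1}$ and $\tilde y(z)=\sum_{t=1}^J\tau_{J+1-t}z^{t-1}$. Then

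$$x(z)=\delta+(1-z)y(z),\qquad x^*(z)=\delta z^J-(1-z)\tilde y(z).$$

Expand (4) in powers of $\delta$. Terms of the numerator divisible by $z^J$ or $w^J$ do not affect the matrix entries. The coefficient of $\delta^2$ is therefore $\mathbf I_J$. Since $(1-z)y(z)=\sum_hf_h(1-z^h)$, the coefficient of $\delta$ is the Toeplitz matrix with diagonal $2\sum_hf_h$ and lag-$h$ entries $-f_h$. This matrix is $\sum_hf_hT_h$. The remaining term is

$$Q(z,w)=(1-z)(1-w)N(z,w),\qquad N(z,w)=\frac{y(z)y(w)-\tilde y(z)\tilde y(w)}{1-zw}.\tag{5}$$

The last numerator vanishes at $w=1/z$. Hence $N(z,w)$ is a polynomial that defines a $(J-1)\times(J-1)$ matrix $N$, and $Q\mathbf 1=0$.

Now let $f\ge0$ and take any $\delta'>0$. The numbers $f_h/(\delta'+\sum_kf_k)$ are the coefficients of a stationary autoregression. Applying (4) to that process shows that the right side of (3), with $\delta'$ in place of $\delta$, is positive definite. Letting $\delta'\downarrow0$ gives $Q\succeq0$. For $G\in\mathcal P$ we also have $\delta\ge0$, so the other terms are positive semidefinite. ∎

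## Appendix B. Efficiency of the Hybrid Designs

### B.1. The Shift-Invariant Terms

**Lemma 1.** *Let $J\ge2$ and $1\le L\le J$. Put $l=L/J$ and $x=b(1+l)$. For every rollout $q$,*

$$\mathcal I(p^b;T_L)\ge\min\{\varepsilon_J(b),\ 2x(1-x/3)\}\,\mathcal I(q;T_L).$$

*For $L=J$, the minimum may be replaced by $\varepsilon_J(b)$.*

*Proof.* Let $S$ and $S'$ be independent with law $q$, and let $\Delta_j=\Pr(j\le S<j+L)$. The zero extension of $z_S$ differs from $(1\{j>S\})_{j\in\mathbb Z}$ by a nonrandom sequence. Therefore

$$\mathcal I(q;T_L)=\sum_{j\in\mathbb Z}\Delta_j(1-\Delta_j)=\mathbb E\min(|S-S'|,L).\tag{6}$$

At most $J+L$ of the $\Delta_j$ are nonzero, and they sum to $L$. By Cauchy–Schwarz,

$$\mathcal I(q;T_L)\le L-\frac{L^2}{J+L}=\frac L2\left(1+\frac{1-l}{1+l}\right).$$

For $p^b$, these $J+L$ values are $F_1,\dots,F_L$, each twice, and $bl$ repeated $J-L$ times. Using

$$\sum_{j\le L}\left(F_j-\tfrac12\right)^2=b^2L\left(\frac14-\frac l2+\frac{l^2}3-\frac1{12J^2}\right),$$

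we obtain

$$\mathcal I(p^b;T_L)=\frac L2\left\{\varepsilon_J(b)+\frac{1-l}{1+l}\,2x\Big(1-\frac x3\Big)\right\}.\tag{7}$$

Comparing (7) with the upper bound proves the lemma. ∎

### B.2. An Integral Inequality

Fix $\gamma=8/7$ and $\kappa=13/15$.

**Lemma 2.** *Let $e$ and $g$ be bounded, nonnegative and nonincreasing on $[0,1]$, with $\int_0^1e=1$. Then*

$$\int_0^1g\,e\,\{(1-u)(e-1)-\kappa(e-\gamma)_+\}\,du\ge0.$$

*Proof.* The function $g$ is almost everywhere a nonnegative mixture of indicators of intervals $[0,a]$. It suffices to prove

$$\Phi(a):=\int_0^ae\,\{(1-u)(e-1)-\kappa(e-\gamma)_+\}\,du\ge0\qquad(0\le a\le1).$$

Put $\eta=1-\kappa=2/15$ and $\zeta=\kappa(\gamma-1)=13/105$. For all $y\ge0$,

$$(1+y)(\eta y+\zeta)-\frac y2\ \ge\ \frac{y(1+y)}{144}.\tag{8}$$

Indeed, the difference is $\frac{91}{720}y^2-\frac{1259}{5040}y+\frac{13}{105}$. Its discriminant is negative, because $\frac{1259}{5040}<\frac14$ and $4\cdot\frac{91}{720}\cdot\frac{13}{105}=\frac{169}{2700}>\frac1{16}$.

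Let $s<1$ be the length of the initial interval on which $e>\gamma$.

*Step 1: the initial interval.* Let $0<a\le s$. Put $x=e-\gamma$ on $[0,a]$ and $X=\int_0^ax$. The integrand of $\Phi(a)$ equals

$$(1-u)\gamma(\gamma-1)+(2\gamma-1-\kappa\gamma)x+\eta x^2-(2\gamma-1)ux-ux^2.$$

We have

$$\int_0^ax^2\ge\frac{X^2}a,\qquad\int_0^aux\le\frac{aX}2,\qquad\int_0^aux^2\le\frac{X^2}2.$$

The first bound is Cauchy–Schwarz, the second is Chebyshev's integral inequality, and the third follows from $ux(u)\le\int_0^ux$. All three are equalities for constant $x$. Replacing $e$ by its mean on $[0,a]$ therefore cannot increase $\Phi(a)$. With $P=\int_0^a(e-1)$ and $y=P/a$, this gives

$$\Phi(a)\ge(a+P)(\eta y+\zeta-P/2).\tag{9}$$

Since $a(1+y)=\int_0^ae\le1$, we have $P\le y/(1+y)$. By (8), $\Phi(a)\ge0$.

*Step 2: a bound for the remaining interval.* We claim that every bounded, nondecreasing $\psi\ge0$ on $[0,1]$ with mean $m\le1$ satisfies

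$$\Lambda:=\int_0^1t\,\psi(1-\psi)\,dt\ \le\ R(m):=\frac{m(1-m)}2+\frac{(1-m)^2}{36}=\frac{1+16m-17m^2}{36}.\tag{10}$$

If $m\ge1/2$, use $\psi(1-\psi)\le m(1-m)+(1-2m)(\psi-m)$ and $\int t(\psi-m)\ge0$. These give $\Lambda\le m(1-m)/2$.

If $8/17\le m\le1/2$, then $\Lambda\le1/8<R(1/2)\le R(m)$.

If $m<8/17$, put $\ell=(8-17m)/18\in(0,4/9]$. Maximizing over $\psi\ge0$ pointwise gives $t\psi(1-\psi)-\ell\psi\le(t-\ell)_+^2/(4t)$. Hence

$$\Lambda-\ell m\le\frac14\int_\ell^1(t-\ell)\Big(1-\frac\ell t\Big)dt\le\frac{(1-\ell)^3}{4(2+\ell)}.$$

The last step is Jensen's inequality for the concave function $1-\ell/t$, under the weight $t-\ell$, for which $t$ has mean $(2+\ell)/3$. Direct substitution gives $R(m)-\ell m=(9-32\ell+36\ell^2)/68$. Claim (10) now follows from

$$(2+\ell)(9-32\ell+36\ell^2)-17(1-\ell)^3=(1-4\ell)^2(1+4\ell)+\ell^2(5-11\ell)\ge0.$$

*Step 3: combining the bounds.* Let $P=\int_0^s(e-1)$. Apply (10) to $\psi(t)=e(1-(1-s)t)$, whose mean is $1-P/(1-s)$. This gives

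$$\Phi(1)-\Phi(s)\ge-\frac{P(1-s-P)}2-\frac{P^2}{36}.$$

If $s=0$, this says $\Phi(1)\ge0$. Otherwise, add (9) with $a=s$ and $y=P/s$ to get

$$\Phi(1)\ge s\Big\{(1+y)(\eta y+\zeta)-\frac y2\Big\}-\frac{P^2}{36}.$$

Here $P^2=s^2y^2\le sy^2/(1+y)\le sy(1+y)/4$, so (8) gives $\Phi(1)\ge0$.

Finally, on $(s,1]$ the integrand has the sign of $e-1$ or is zero, and $e$ is nonincreasing. Thus $\Phi(a)\ge\min\{\Phi(s),\Phi(1)\}\ge0$ for $a\ge s$. ∎

### B.3. The Within-Cluster Term

**Lemma 3.** *Let $G\in\mathcal P$ and $\epsilon=\min\{\frac{49}{64}b(2-b),\ \frac{13}{15}b\}$. Then $\mathcal I(p^b;Q)\ge\epsilon\,\mathcal I(q;Q)$ for every rollout $q$.*

*Proof.* By (5), $z_s'Qz_u=N_{su}$ for $1\le s,u\le J-1$, and $Qz_0=Qz_J=0$. Thus $N\succeq0$. With $q_\circ=(q_1,\dots,q_{J-1})'$,

$$\mathcal I(q;Q)=\sum_{s=1}^{J-1}q_sN_{ss}-q_\circ'Nq_\circ.\tag{11}$$

Reading off the diagonal of $N$ in (5), and then setting $w=1$, gives

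$$N_{ss}=\sum_{t\le s}o_te_t,\qquad(N\mathbf 1)_s=\frac{J\bar e}2\sum_{t\le s}o_t.\tag{12}$$

Under $t\mapsto J+1-t$, the sequence $o_t$ changes sign and $e_t$ is unchanged. Also $o_t\ge0$ for $t\le J/2$. Substituting $p^b$ in (11) gives

$$\mathcal I(p^b;Q)=\sum_{t\le J/2}w_to_t\Big(be_t-\frac{b^2\bar e}2\Big).\tag{13}$$

For general $q$, add the nonnegative quantity $(q_\circ-\gamma\mathbf 1/J)'N(q_\circ-\gamma\mathbf 1/J)$ to (11). By (12),

$$\mathcal I(q;Q)\le\sum_{s=1}^{J-1}q_s\sum_{t\le s}o_t(e_t-\gamma\bar e)+\frac{\gamma^2\bar e}2\sum_{t\le J/2}w_to_t.$$

The inner sum is unchanged under $s\mapsto J-s$, so it is at most $\sum_{t\le J/2}o_t(e_t-\gamma\bar e)_+$. The definition of $\epsilon$ gives $b^2+\epsilon\gamma^2\le2b$ and $\epsilon\le\kappa b$. Hence

$$\mathcal I(p^b;Q)-\epsilon\,\mathcal I(q;Q)\ge b\sum_{t\le J/2}o_t\{w_t(e_t-\bar e)-\kappa(e_t-\gamma\bar e)_+\}.\tag{14}$$

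If $\bar e=0$, the right side is zero. Otherwise consider $t\le\lceil J/2\rceil$. On this range $e_t$ is nonincreasing, since $e_t-e_{t+1}=f_t-f_{J-t}$. The ratio $\tau_{J+1-t}/\tau_t$ is nondecreasing and at most one, so $o_t/e_t$ is nonnegative and nonincreasing. We set $o_t/e_t=0$ where $e_t=0$.

Define $e(u)=e_t/\bar e$ and $g(u)=o_t/e_t$ on the cell $((2t-2)/J,\,2t/J]\cap[0,1]$. Then $\int_0^1e=1$, and the mean of $1-u$ on each full cell is $w_t$. For odd $J$, the last cell is a half cell on which $g=0$. The right side of (14) is therefore $bJ\bar e^2/2$ times the integral in Lemma 2, and is nonnegative. ∎

### B.4. Proof of Theorem 3

Let $\epsilon_0=\min\{3/4,\varepsilon_J(b)\}$. We show that each term of (3) has efficiency at least $\epsilon_0$.

For $L<J$, the number $x$ in Lemma 1 satisfies $\sqrt3/2\le x\le(2J-1)/(J-1)\le5/2$. Thus $2x(1-x/3)\ge5/6>\epsilon_0$. Lemma 1 therefore covers every $T_L$, including $T_J=2\mathbf I_J$.

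For Lemma 3, first note that $\frac{13}{15}b\ge\frac{13\sqrt3}{30}>\frac34$. If $b\le1$, then

$$\tfrac{49}{64}b(2-b)\ge\tfrac{49}{64}\left(\sqrt3-\tfrac34\right)>\tfrac34.$$

If $b\ge1$, then

$$\varepsilon_J(b)\le1-\tfrac{b^2}4=\tfrac14(2+b)(2-b)\le\tfrac34b(2-b).$$

In both cases $\epsilon\ge\epsilon_0$.

Summing over the terms of (3) gives $\mathcal I(p^b;G^{-1})\ge\epsilon_0\,\mathcal I(q;G^{-1})$ for $G\in\mathcal P$. For $G\in\mathcal P_d$ with component covariances $G_1,\dots,G_d$,

$$M(p)=C'\operatorname{diag}\{\mathcal I(p;G_k^{-1})\}_{k=1}^d\,C,$$

and the matrix inequality follows.

Part (a) holds because $\varepsilon_J(\sqrt3/2)>3/4$. Part (b) holds because $G=\mathbf I_J$ attains $\varepsilon_J(b)$. Part (c) is the case $b=J/(J-1)$. ∎

### B.5. Proof of Theorem 4

By (6), $\mathcal I(q;T_L)$ depends only on differences between switching times. On rollouts supported on $\{1,\dots,J-1\}$, it therefore equals the corresponding criterion for $J'=J-2$ periods and lag $\min(L,J')$.

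The standard stepped wedge becomes the hybrid with $b'=J'/(J'+1)$, for which $\varepsilon_{J'}(b')=2J/\{3(J-1)\}$. In Lemma 1 we now have $1\le x\le2$, so $2x(1-x/3)>1$. Each $T_L$ thus has efficiency at least $2J/\{3(J-1)\}$.

Lemma 3 with $b=J/(J-1)$ gives efficiency at least $\frac{49}{64}\{1-(J-1)^{-2}\}$ for $Q$. This exceeds $2/3$ for $J\ge4$. For $J\ge9$ it exceeds $3/4$, which is at least $2J/\{3(J-1)\}$. Summing as in B.4 proves both lower bounds.

The value $2J/\{3(J-1)\}$ is attained at $G=\mathbf I_J$, against $q_1=q_{J-1}=1/2$. ∎

## Appendix C. Proof of Theorem 5

Take $d=1$. The ratio $\mathcal I(p;A)/\max_q\mathcal I(q;A)$ is invariant under positive scaling of $A$, and continuous wherever its denominator is positive. We may therefore use limits of rescaled inverse covariance matrices.

**(a)** Let $a=1$ for $J\le7$ and $a=\lfloor J/4\rfloor$ otherwise. The autoregression whose only nonzero coefficient is $f_a=\rho\in[0,1)$ lies in $\mathcal P$. As $\rho\uparrow1$, $(1-\rho^2)G^{-1}$ tends to the matrix $A$ with $x'Ax=\sum_{j=1}^{J-a}(x_{j+a}-x_j)^2$.

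Split the periods into residue classes modulo $a$. Consider a class of size $n$, in which $p$ has treated shares $F_1\le\dots\le F_n$. Its contributions to $\mathcal I(p;\mathbf I_J)$ and $\mathcal I(p;A)$ are

$$U=\sum_iF_i(1-F_i),\qquad V=\sum_{i<n}(F_{i+1}-F_i)(1-F_{i+1}+F_i).$$

The parallel trial attains $U=n/4$ in every class. The shares $F_i=(i-1)/(n-1)$ attain $V=(n-2)/(n-1)$, which is the maximum for $n\ge3$. These shares can be used in all classes at once. Indeed, the classes have sizes $k+1$ and $k$, the larger ones start first, and $i/k\le i/(k-1)\le(i+1)/k$ for $0\le i\le k-1$. The combined shares are thus nondecreasing in time.

For $a=1$, the hybrid $p^b$ has $V=(J-1)(b/J)(1-b/J)$. This gives the limiting efficiency quoted in Section 5.

Put $m_i=F_i-1/2$. Then

$$4U+5V=n-4\sum_im_i^2+5(m_n-m_1)-5\sum_{i<n}(m_{i+1}-m_i)^2.$$

This strictly concave quadratic is maximized over $\mathbb R^n$ at the solution $m^*$ of

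$$14m_i=5(m_{i-1}+m_{i+1})\quad(1<i<n),\qquad 9m_n-5m_{n-1}=\tfrac52,\qquad m_{n+1-i}=-m_i.$$

The maximum is $n+5m_n^*$. Define $\varrho_n=(n+5m_n^*)/\{n+5(n-2)/(n-1)\}$. Solving the equations gives:

| $n$ | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|
| $m^*_n$ | 5/18 | 95/292 | 35/101 | 1205/3388 | 855/2378 |
| $\varrho_n$, rounded up | 0.798 | 0.768 | 0.770 | 0.778 | 0.788 |

If $p$ has efficiency at least $\epsilon$ for both $\mathbf I_J$ and $A$, summing over classes gives

$$\epsilon\sum\Big\{n+\frac{5(n-2)}{n-1}\Big\}\le\sum(4U+5V)\le\sum(n+5m_n^*).$$

Hence $\epsilon$ is at most the largest $\varrho_n$ among the class sizes present. For $J\le7$, the only size is $J$. For $J\ge8$, the sizes are 4 or 5, except at $J=11$, where they are 5 and 6. This proves (a).

**(b)** Let $u(z)=\sum_{j=1}^Ju_jz^{j-1}$ be a real polynomial with $J-1$ distinct zeros $\omega$, all on the unit circle. For $t>0$, the matrix with entries $1\{j=k\}+t\sum_\omega\omega^{j-k}$ is a stationary covariance. As $t\to\infty$, its inverse tends to the projection onto the coefficient vector $u$. By perturbing repeated zeros in conjugate pairs, we may also use $A=uu'$ when the zeros are not distinct.

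Put $n=J-2$. For $0\le m<n$, take

$$u(z)=(1-z)\,2^{-m}(1+z)^m(1+z^{n-m}).$$

With $\pi_m(i)=2^{-m}\binom mi$, the numbers $V_m(s)=-u'z_s$ satisfy $V_m(0)=V_m(J)=0$ and

$$V_m(s)=\pi_m(s-1)+\pi_m(n-s+1)\qquad(1\le s\le J-1).$$

Since $\sum_{m\ge0}\pi_m(i)=2$, some $m<n$ has $\sum_sp_sV_m(s)\le4/n$. For this $m$, let $V^*=\max_sV_m(s)$. The standard lower bound on central binomial coefficients gives $V^*\ge(2m+2)^{-1/2}\ge(2n)^{-1/2}$.

Now $\mathcal I(p;uu')\le\sum_sp_sV_m(s)^2\le4V^*/n$. Splitting the clusters equally between sequence $0$ and a maximizer of $V_m$ gives information $(V^*)^2/4$. The efficiency of $p$ is therefore at most $16/(nV^*)\le16\sqrt{2/n}<23/\sqrt n$. ∎

## Appendix D. Proof of Corollary 1

Consider a design within budget whose clusters have sequences $s_i$ and cluster-period sizes $K_i$. Its total information matrix $\mathcal M$ satisfies

$$\theta'\mathcal M\theta=\min_{\mu\in\mathbb R^{Jd}}\sum_i(z_{s_i}\otimes\theta-\mu)'G(K_i)^{-1}(z_{s_i}\otimes\theta-\mu).$$

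Put $\nu_i=\max(1,K_i/K_0)$, so that $G(K_i)^{-1}\preceq\nu_iG(K_0)^{-1}$. Let $q$ be the rollout that weights cluster $i$ in proportion to $\nu_i$. With $M$ evaluated at $G(K_0)$, Theorem 3 gives

$$\mathcal M\preceq\Big(\sum_i\nu_i\Big)M(q)\preceq\frac43\Big(\sum_i\nu_i\Big)M(p^\star).$$

Each $\nu_i$ is at most $(c_1+c_2JK_i)/\min(c_1,c_2JK_0)$. Hence $\sum_i\nu_i\le I_0/\min(\phi,1-\phi)$, where $I_0=B/(c_1+c_2JK_0)$ is the number of clusters in the proposed design. Therefore $I_0M(p^\star)\succeq\frac34\min(\phi,1-\phi)\,\mathcal M$. ∎
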